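\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}

\title[Classifying maximal subgroups of topological full groups]
{Classifying maximal subgroups of topological full groups of Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

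\begin{document}

\begin{abstract}
Grigorchuk and Vorobets conjectured that every maximal subgroup of the topological full group of a Cantor minimal system $(X,T)$ is normal, or stabilizes a closed set, or stabilizes a partition into closed sets. We show that this is false: each prime $p$ for which $T^p$ is minimal gives a further maximal subgroup, defined by a congruence modulo $p$. We then prove that the corrected list is complete for every Liouville subshift. This determines all maximal subgroups for a comeager set of Sturmian systems, and gives Toeplitz systems for which the original list is complete. For an arbitrary Cantor minimal system, we classify the maximal subgroups that are not primitive. Unless the system is an odometer, we also classify those containing $T$. The main tool is an analogue of Jordan's theorem on primitive permutation groups containing a three-cycle.
\end{abstract}

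\maketitle

\section{Introduction}

The topological full group of a Cantor minimal system behaves in many ways like an infinite symmetric group, and it is natural to ask for an O'Nan--Scott theorem describing its maximal subgroups. Several families of maximal subgroups have been constructed. In this paper, we address the converse problem of showing that a list of such families is complete.

Let $T$ be a minimal homeomorphism of a Cantor set $X$. The topological full group $\sF=\sF(T)$ consists of the homeomorphisms $h(x)=T^{n_h(x)}(x)$ with $n_h:X\to\Z$ continuous. We write $\sD$ for its commutator subgroup and $K^0(X)$ for the group of coinvariants of $C(X,\Z)$. For a subshift, $\sD$ is a finitely generated infinite simple amenable group \cite{Ma06,JM13}.

Grigorchuk and Vorobets \cite{GV26} determined the maximal subgroups of $\sF$ that stabilize a closed set or a clopen partition. They conjectured that every maximal subgroup is the stabilizer of a nontrivial closed set, the stabilizer of a nontrivial partition into closed sets, or a normal subgroup of prime index \cite[Conjecture 1.8]{GV26}. Matui \cite{Ma26b} extended their criterion for closed sets to all groups between the commutator subgroup and the full group of a minimal almost finite or purely infinite groupoid. He also constructed maximal subgroups from factor maps and from subgroupoids \cite{Ma26a}. For Thompson's group $V$ and its relatives, see \cite{BBQS25,Ma26c}. To our knowledge, the maximal subgroups of $\sF$ have not been determined for any Cantor minimal system.

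For a prime $p$, and for a factor map $\pi:X\to Y$ onto a Cantor minimal system, put
\begin{align*}
\sM_p&:=\{h\in\sF\mid n_h\text{ is constant modulo }p\},\\
\sF_\pi&:=\{h\in\sF\mid n_h\text{ factors through }\pi\}.
\end{align*}
The group $\sF_\pi$ is a copy of the topological full group of $Y$. We call $\pi$ prime if it is not injective and no Cantor minimal system lies strictly between $X$ and $Y$. The following subgroups of $\sF$ will be called \emph{standard}.
\begin{enumerate}
\item[(I)] The stabilizer of a nonempty proper closed set $Y\subset X$, provided that it acts minimally on $Y$ and no element of $\sF$ maps $Y$ onto $X\setminus Y$.
\item[(II)] The stabilizer of a partition of $X$ into at least two nonempty clopen sets, provided that it permutes them transitively.
\item[(III)] A conjugate of $\sF_\pi$, where $\pi:X\to Y$ is prime and the induced map $K^0(Y)\otimes\Z/2\to K^0(X)\otimes\Z/2$ is surjective.
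\item[(IV)] A conjugate of $\sM_p$, where $T^p$ is minimal.
\item[(V)] A normal subgroup of prime index.
\end{enumerate}

An infinite minimal subshift is called \emph{Liouville} if, for every $d$, there is a word $u$ of length $N\geq2$ such that every point is a concatenation
\begin{equation}\label{eq:liouville}
\cdots u^{k_{-1}}v_{-1}u^{k_0}v_0u^{k_1}v_1\cdots,
\qquad k_i\geq N^d,\quad \lvert v_i\rvert\leq N.
\end{equation}
Every Sturmian subshift whose angle is a Liouville number has this property, as do many Toeplitz subshifts.

\begin{maintheorem}\label{intro:classification}
Let $(X,T)$ be a Liouville subshift. A subgroup of $\sF$ is maximal if and only if it is standard.
\end{maintheorem}

The groups of type (IV) are missing from the list of Grigorchuk and Vorobets. Their conjecture therefore fails whenever some $T^p$ is minimal, for instance for the dyadic odometer and for all Sturmian systems. For Liouville subshifts, this is the only way in which their list can be incomplete (Corollary~\ref{cor:conjecture}). The group $\sM_p$ is a nonsplit extension of $\sF(T^p)$ by $\Z/p$. Its closest antecedents are the split extensions in \cite[Theorem 2]{Ma26a}. For prime factor maps that are at most two-to-one, the criterion in (III) is due to Matui \cite[Theorem 1]{Ma26a}.

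Much of the classification holds for all Cantor minimal systems. Call a subgroup of $\sF$ \emph{primitive} if it acts primitively on each $T$-orbit and distinct points of $X$ have distinct stabilizers.

\begin{maintheorem}\label{intro:general}
Let $(X,T)$ be a Cantor minimal system. Every standard subgroup of $\sF$ is maximal, and every maximal subgroup that is not standard is primitive. If $(X,T)$ is not an odometer, then every maximal subgroup containing a conjugate of $T$ is standard.
\end{maintheorem}

The last assertion comes from a generation theorem for subgroups that need not be maximal.

\begin{maintheorem}\label{intro:shift}
Let $(X,T)$ be a Cantor minimal system, let $H\subset\sF$ be a subgroup containing $T$, and let $\pi:X\to Y$ be the factor generated by the functions $n_h$, $h\in H$. Suppose that $Y$ is not an odometer, and that there is no $q\geq2$ with $n_h\circ T^q\equiv n_h\pmod q$ for all $h\in H$. Then
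\[
[\sF_\pi,\sF_\pi]\subset H\subset\sF_\pi.
\]
\end{maintheorem}

We expect every maximal subgroup to be standard for every Cantor minimal system, but we have not proved this. For the Fibonacci subshift and for odometers, for example, we do not exclude the primitive subgroups left open by Theorem~\ref{intro:general}.

The proofs have three parts. A maximal subgroup that is not normal contains an element of index one, and this element severely restricts its block systems. Next, a primitive subgroup contains $\sD$ as soon as it contains arbitrarily sparse products of short three-cycles. Finally, we construct such products, either by sliding elements along the orbits with $T$, or by using a relation that holds on the periodic parts of \eqref{eq:liouville} and fails near the words $v_i$. Nearly periodic behavior was used to obtain elements of small support in groups of interval exchanges by Dahmani, Fujiwara and Guirardel \cite{DFG13}. The Boolean operations on alternating groups in Section~\ref{sec:jordan} follow \cite{Ma06,Ne19}. We do not use the classification of finite simple groups.

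Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:reduction} reduces the problem to primitive subgroups, Section~\ref{sec:jordan} proves the analogue of Jordan's theorem, and Section~\ref{sec:threecycles} constructs the three-cycles. The main theorems and examples are completed in Section~\ref{sec:maximal}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Topological full groups}

Throughout, $(X,T)$ is a Cantor minimal system. We write $x+j$ for $T^j(x)$, so that each $T$-orbit has an order, a distance and intervals. A set is \emph{$L$-separated} if any two distinct points of it in one orbit are at distance at least $L$. For $h\in\sF$, put $\lVert h\rVert:=\max\lvert n_h\rvert$. The sets $\Fix(h)$ and $\supp(h):=X\setminus\Fix(h)$ are clopen. The stabilizer of $x$ in a group $H$ is written $H_x$, and $[a,b]:=aba^{-1}b^{-1}$.

For sets $A,B$ with finite symmetric difference, put $[A:B]:=\#(A\setminus B)-\#(B\setminus A)$. Let $P_x:=\{x+j\mid j\geq0\}$. The index map $I:\sF\to\Z$ of \cite[Section 5]{GPS99} is the homomorphism given by $I(h)=[P_x:hP_x]$ for any $x\in X$. If $C$ is an $h$-invariant subset of an orbit, then
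\[
I_C(h):=[C\cap P_x:h(C\cap P_x)]
\]
is independent of the point $x$ of that orbit. It is additive in $h$ and in $C$.

For a $3$-separated clopen set $Z$, let $\gamma_Z$ be the product of the three-cycles $(z,z+1,z+2)$, $z\in Z$.

\begin{theorem}[{\cite[Sections 4 and 5]{Ma06}}]\label{matui}
The group $\sD$ is generated by the elements $\gamma_Z$. There is an isomorphism $\sF/\sD\cong\Z\oplus(K^0(X)\otimes\Z/2)$ which sends $T$ to $(1,0)$, and sends the involution exchanging disjoint clopen sets $U$ and $T^jU$ by $T^{\pm j}$ to $(0,[1_U])$.
\end{theorem}

\subsection{Directions of orbits}

The next lemma is a uniform version of the decomposition in \cite{Re18}. We include a proof.

\begin{lemma}\label{direction}
For $g\in\sF$, there is $\ell$ such that every $g$-orbit is of one of the following kinds.
\begin{itemize}
\item[$(0)$] It has diameter at most $\ell$.
\item[$(+)$] Each of its points $x$ satisfies $g^kx\to\pm\infty$ as $k\to\pm\infty$, and $g^kx\geq x-\ell$ for $k\geq0$.
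\item[$(-)$] The same holds with the order reversed.
\end{itemize}
Each $T$-orbit contains finitely many infinite $g$-orbits, and $I(g)$ is the number of those of kind $(+)$ minus the number of those of kind $(-)$. For some $m\geq1$, the kind $s_g(x)$ of the orbit of $x$ equals the sign of $n_{g^m}(x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $J$ be a finite interval with more than $\lVert g\rVert$ points. A crossing of $J$ is a segment $x,gx,\dots,g^kx$ whose endpoints lie on opposite sides of $J$ and whose other points lie in $J$. Let $c(J)\leq2\lVert g\rVert$ be the number of crossings. If $J\subset J'$, each crossing of $J'$ contains a crossing of $J$ in the same direction, and distinct crossings contain distinct ones. Thus $c(J')\leq c(J)$.

The number $c([x,x+j])$ is locally constant in $x$. By minimality, there is $\ell$ such that $c$ attains its minimum on every interval with at least $\ell$ points. For such intervals $J\subset J'$, containment is a bijection between their crossings.

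A $g$-orbit of diameter greater than $\ell$ crosses an interval $J$ with $\ell$ points. Letting $J'$ exhaust the $T$-orbit, we see that this $g$-orbit is infinite and crosses $J$ only once. It therefore runs from one end of the $T$-orbit to the other, and crosses no interval with $\ell$ points in the opposite direction. This gives the three kinds and the finiteness assertion. Orbits of the three kinds contribute $0$, $1$ and $-1$ to the index.

Finally, let $m>2\ell$ be a multiple of $(\ell+1)!$. Then $g^m$ fixes the orbits of kind $(0)$ pointwise. For kind $(+)$, the $m+1$ distinct points $x,\dots,g^mx$ lie in $[x-\ell,g^mx+\ell]$, so $g^mx>x$. Kind $(-)$ is symmetric.
\end{proof}

In particular, $s_g$ is continuous. We have $s_{h^{-1}gh}=s_g\circ h$ for $h\in\sF$, and $s_{g^n}=s_g$ for $n\geq1$. The following is a form of Boyle's theorem (see \cite{BT98}).

\begin{lemma}\label{conjugatetoT}
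If $I(g)=1$ and $s_g$ is constant, then $g$ is conjugate to $T$ in $\sF$.
\end{lemma}

\begin{proof}
Each $T$-orbit is a single $g$-orbit of kind $(+)$. The set $G_x:=\{g^kx\mid k\geq0\}$ differs from $P_x$ only within distance $\ell$ of $x$, and $[P_x:G_x]$ is locally constant in $x$. The map $\psi(x):=x+[P_x:G_x]$ satisfies $\psi(gx)=\psi(x)+1$. Hence it is bijective on each orbit and belongs to $\sF$.
\end{proof}

\subsection{Permutation groups}

We use three classical facts.
\begin{enumerate}
\item[(P1)] If the supports of two permutations meet in exactly one point, their commutator is a three-cycle. Three-cycles whose supports form a connected hypergraph generate all three-cycles on the union of their supports. In particular, a primitive permutation group containing one three-cycle contains them all \cite[Sections 1.6 and 3.3]{DM96}.
\item[(P2)] A primitive permutation group of finite degree $n>9m^2$, having a nonidentity element that moves at most $m$ points, contains the alternating group. This follows from the bounds of Babai and Bochert on the minimal degree; see \cite{Ba81} and \cite[Sections 5.3 and 5.4]{DM96}.
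\item[(P3)] A subdirect product of finitely many nonabelian finite simple groups is a direct product of full diagonal subgroups over a partition of the factors \cite{Sc80}. For $\#\Omega\geq7$, each isomorphism $\Alt(\Omega)\to\Alt(\Omega')$ is induced by a unique bijection $\Omega\to\Omega'$.
\end{enumerate}

\section{Reduction to primitive subgroups}\label{sec:reduction}

Throughout this section, $H$ is a subgroup of $\sF$. We call $H$ \emph{orbit-primitive} if it acts primitively, and in particular transitively, on each $T$-orbit. Thus $H$ is primitive if it is orbit-primitive and $H_x\neq H_y$ whenever $x\neq y$. If $H$ is transitive on every orbit, compactness gives a finite symmetric set $S\subset H$ such that
\begin{equation}\label{eq:steps}
x+1,\ x-1\in Sx\qquad\text{for all }x\in X.
\end{equation}

\subsection{Block systems on an orbit}

\begin{proposition}\label{imprimitive}
Suppose that $H$ acts minimally on $X$, contains an element $g$ of index one, and is not orbit-primitive. Then either $H$ preserves a nontrivial clopen partition of $X$, or $H$ is conjugate to a subgroup of $\sM_p$ for a prime $p$ such that $T^p$ is minimal.
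\end{proposition}

\begin{proof}
\emph{Step 1: some orbit $O$ has an $H$-invariant partition into at least two sets, all infinite.}
If $H$ is intransitive on some orbit, take the partition into $H$-orbits. Otherwise \eqref{eq:steps} holds, and we must exclude an invariant partition of an orbit $O$ into blocks of finite size $k\geq2$.

Suppose that there is one. Fix $P=P_x\subset O$, put $\nu(B):=\#(B\cap P)$ for each block $B$, and let $A_j$ be the union of the blocks with $\nu(B)=j$. For $h\in H$, the set $hA_j$ differs from $A_j$ by finitely many blocks. By \eqref{eq:steps}, $A_j$ has finitely many boundary points. Hence some $A_j$ contains a right half-line. If it does not contain a left half-line, then $[A_j:gA_j]=I(g)=1$, although this number is divisible by $k$. So $\nu-j$ is finitely supported, and
\[
1=[P:gP]=\sum_B\bigl(\nu(B)-\nu(g^{-1}B)\bigr)=0,
\]
which is a contradiction.

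\emph{Step 2: this partition is finite.}
The set $U:=\{x\mid s_g(x)\neq0\}$ is nonempty and clopen. Choose a finite set $E\subset H$ with $\bigcup_{e\in E}e^{-1}U=X$. For each block $B$, there is $e\in E$ such that $eB\cap U$ is infinite. Then $eB$ contains two points of one infinite $g$-orbit. Thus $eB$ is periodic under $g$, and that $g$-orbit meets only finitely many blocks. Since $O$ contains finitely many infinite $g$-orbits, there are finitely many possibilities for $eB$, and hence for $B$.

Let $H_0$ be the kernel of the action on the blocks. It is normal of finite index in $H$ and is intransitive on $O$. If $H_0$ does not act minimally, the $H$-translates of a minimal closed $H_0$-invariant set form a nontrivial clopen partition. We assume from now on that $H_0$ acts minimally, and call its orbits classes.

\emph{Step 3: the classes in an orbit are permuted cyclically.}
Choose $n\geq1$ with $g^n\in H_0$. Every class meets $U$, so it meets every interval with $\lVert g^n\rVert$ points in its $T$-orbit. The condition $x+j\in H_0x$ is open in $x$. The number of classes in the orbit of $x$ is therefore finite and upper semicontinuous. It is $T$-invariant, so it is a constant $d\geq2$. It follows that the partition of $[x,x+j]$ into classes depends locally constantly on $x$.

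If $h\in H$ preserves one class, it preserves all of them, since $\{x\mid hx\in H_0x\}$ is open and $H_0$-invariant. Let $H_1$ be the normal subgroup of such elements. Then $H/H_1$ acts freely on the $d$ classes in each orbit. For $h\in H_1$, the function $x\mapsto I_{H_0x}(h)$ is continuous and $H_0$-invariant, and hence constant. Thus $I(h)=d\,I_C(h)$ for every class $C$. If $k\leq d$ is the order of $g$ in $H/H_1$, then $d$ divides $I(g^k)=k$. Consequently $g$ generates $H/H_1$, it permutes the $d$ classes in each orbit cyclically, and $I_C(g^d)=1$.

\emph{Step 4: straightening $g$.}
For $x$ in a class $C$, let $f(x)$ be the unique $y\in gC$ with
\[
[gC\cap P_y:g(C\cap P_x)]=0.
\]
Then $f:C\to gC$ is an increasing bijection, and $f\in\sF$ because the partition into classes is locally constant. Since $I_C(f^d)=I_C(g^d)=1$, the map $f^d$ sends each point of $C$ to the next one. Hence each $T$-orbit is a single $f$-orbit of kind $(+)$.

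By Lemma~\ref{conjugatetoT}, we may conjugate $H$ so that $f=T$. The classes are then the $T^d$-orbits, so $T^d$ is minimal. Each $h\in g^jH_1$ satisfies $n_h\equiv j\pmod d$. Thus $H\subset\sM_p$ for any prime $p$ dividing $d$.
\end{proof}

\subsection{Points with equal stabilizers}

\begin{lemma}\label{closedrelation}
Let $H$ be orbit-primitive, and let $E\neq X\times X$ be a closed $H$-invariant equivalence relation. Then $E$ relates no two distinct points of one orbit, and $(x,y)\in E$ implies $H_x=H_y$. In particular, $E$ is equality if $H$ is primitive.
\end{lemma}

\begin{proof}
If $E$ related two distinct points of an orbit, it would relate all points of this dense orbit, giving $E=X\times X$. If $(x,y)\in E$ and $hx=x$, then $(y,hy)\in E$, so $hy=y$.
\end{proof}

\begin{proposition}\label{factor}
Suppose that $H$ is orbit-primitive, contains an element $g$ of index one, and is not primitive. Then $H$ is conjugate to a subgroup of $\sF_\pi$ for a noninjective factor map $\pi$ onto a Cantor minimal system.
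\end{proposition}

\begin{proof}
Write $x\approx y$ if $H_x=H_y$. This $H$-invariant relation is defined by the countably many clopen sets $\Fix(h)$, so $Y:=X/{\approx}$ is compact, metrizable and totally disconnected. An infinite regular permutation group is not primitive, so $Y$ is not a point. By Lemma~\ref{closedrelation}, every orbit injects into $Y$.

For $x\approx y$, the formula $\theta(hx):=hy$ defines an $H$-equivariant bijection between the orbits of $x$ and $y$, with $\theta(z)\approx z$. Let $\Gamma\supset H$ be the group of elements of $\sF$ commuting with all these maps $\theta$. We shall find a conjugate of $T$ in $\Gamma$.

Take $S$ as in \eqref{eq:steps} and put $R:=\max_{e\in S}\lVert e\rVert$. Both $\theta$ and $\theta^{-1}$ are $R$-Lipschitz. Hence $\theta(P_x)$ differs by a finite set from a half-line. It is a right half-line, because $[\theta P_x:g\theta P_x]=[P_x:gP_x]=1$. It follows that $\theta(z')>\theta(z)$ whenever $z'>z+R^2$. Otherwise the sequence $\theta(z'),\theta(z'+1),\dots$ would come within distance $R$ of $\theta(z)$, contrary to the Lipschitz bound for $\theta^{-1}$.

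Since orbits inject into $Y$, a small saturated clopen neighborhood $Z$ of an $\approx$-class is $(R^2+1)$-separated. By the preceding paragraph, the first return map $T_Z$, extended by the identity, belongs to $\Gamma$. Choose $h_1,\dots,h_k\in H$ and saturated clopen sets $Z_i\subset Z$ with $h_1=1$, $Z_1=Z$ and $X=\bigsqcup_ih_iZ_i$. Let $c\in\Gamma$ permute cyclically, for each $z\in Z$, the points $h_iz$ with $z\in Z_i$, in the order of $i$. Each $T$-orbit is a single orbit of kind $(+)$ for $T_Zc\in\Gamma$.

By Lemma~\ref{conjugatetoT}, we may conjugate $H$ so that $T\in\Gamma$. Then $\theta(x+j)=y+j$ for all $j$. Hence $T$ descends to $Y$, which becomes a Cantor minimal system, and $n_h(x)=n_h(y)$ for $h\in H$ and $x\approx y$.
\end{proof}

\section{An analogue of Jordan's theorem}\label{sec:jordan}

The nontrivial orbits of an element of order three will be called its \emph{triples}.

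\begin{definition}
A subgroup $H\subset\sF$ \emph{has sparse three-cycles} if there is $R$ such that, for every $L$, it contains an element of order three whose triples have diameter at most $R$ and are at distance at least $L$ from one another.
\end{definition}

\begin{theorem}\label{jordan}
A primitive subgroup of $\sF$ with sparse three-cycles contains $\sD$.
\end{theorem}

An element that acts as a three-cycle on one long interval may act in an uncontrolled way elsewhere. We first show how to remove the uncontrolled part inside a finite group.

\subsection{Isolating alternating groups}

Let $V$ be a nonempty clopen set. A \emph{$V$-interval} is an interval $[v,v'-1]$, where $v<v'$ are consecutive points of $V$ in an orbit. Let $K\subset\sF$ be a finitely generated group preserving every $V$-interval. A \emph{cell} of $K$ is a maximal subset $\Omega$ of a $V$-interval $J$, with $\#\Omega\geq3$, such that the group induced by $K$ on $J$ contains all three-cycles of $\Omega$. By (P1), distinct cells are disjoint. They are permuted by $K$.

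\begin{lemma}\label{isolation}
Let $a\in K$. Suppose that, for every $y\in\supp(a)$, the points $y$ and $ay$ lie in a common cell with at least seven points. Let $\Omega$ be a cell meeting $\supp(a)$. Then $K$ has a subgroup $A$ with the following properties.
\begin{enumerate}
\item $A$ acts faithfully on $\Omega$ as $\Alt(\Omega)$. Its nontrivial orbits are cells, and each $V$-interval contains at most one of them.
\item For each nontrivial $A$-orbit $\Omega'$, there is a bijection $\phi:\Omega\to\Omega'$ commuting with every $k\in K$ that preserves $\Omega$. In particular, $\phi$ commutes with $A$ and with $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to translation, there are finitely many $V$-intervals with their actions of the generators. Choosing one of each type embeds $K$ in a finite product of symmetric groups.

The element $a$ preserves each cell, and so does its normal closure $K_0$ in $K$. Every point moved by $K_0$ lies in a cell with at least seven points. On that cell, $K_0$ induces a nontrivial group normalized by the alternating group, and hence containing it. Thus $[K_0,K_0]$ is a subdirect product of alternating groups. By (P3), it has a unique simple direct factor $A$ acting nontrivially on $\Omega$. Every nontrivial $A$-orbit $\Omega'$ is a cell, and there is a unique $A$-equivariant bijection $\phi:\Omega\to\Omega'$. An element of $K$ preserving one of these orbits normalizes $A$.

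Suppose that two nontrivial $A$-orbits $\Omega',\Omega''$ lie in one $V$-interval $J$. Take $k\in K$ acting on $J$ as a three-cycle of $\Omega'$. It normalizes $A$ and acts trivially on $\Omega''$, so it centralizes $A$. This is impossible on $\Omega'$, and (1) follows.

If $k\Omega=\Omega$, then $k$ permutes the nontrivial $A$-orbits, so $k\Omega'=\Omega'$ by (1). The bijection $k^{-1}\phi k$ is $A$-equivariant and therefore equals $\phi$.
\end{proof}

For a three-point subset $\tau$ of an orbit and a finite set $B\subset\sF$ containing $1$, let $\Omega(\tau,B)$ be the connected component of the hypergraph $\{b\tau\mid b\in B\}$ containing $\tau$. The next lemma shows that the bijections $\phi$ also respect elements outside $K$.

\begin{lemma}\label{linking}
Let $H\subset\sF$ be a subgroup and let $\sigma\in H$ have order three. Let $S,B_1,B_2\subset H$ be finite sets containing $1$, with $S=S^{-1}$ and $SB_1\subset B_2$. Suppose that the convex hulls of the sets $SB_2\tau$, for the triples $\tau$ of $\sigma$, are pairwise disjoint, and that every triple satisfies
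\[
\#\Omega(\tau,B_1)\geq7,\qquad S\,\Omega(\tau,B_1)\subset\Omega(\tau,B_2).
\]
Then, for each triple $\tau$, there is a subgroup $A_\tau\subset H$ acting faithfully on $\Omega(\tau,B_2)$ as its alternating group. Its nontrivial orbits have the form $\Omega(\tau',B_2)$ for triples $\tau'$. For each of them, there is an $A_\tau$-equivariant bijection $\phi:\Omega(\tau,B_2)\to\Omega(\tau',B_2)$ with $\phi(\tau)=\tau'$ and
\begin{equation}\label{eq:linking}
\phi(ex)=e\phi(x)\qquad(e\in S,\ x\in\Omega(\tau,B_1)).
\end{equation}
\end{lemma}

\begin{proof}
Put $K_i:=\langle b\sigma b^{-1}\mid b\in B_i\rangle$, and let $V$ be the clopen set of minima of the sets $SB_2\tau$. On the $V$-interval containing $\tau$, the generators of $K_2$ act as three-cycles on the sets $b\tau$. The cells of $K_2$ are the components of these hypergraphs, and $K_2$ preserves each of them. Apply Lemma~\ref{isolation} to $K_2$, $\sigma$ and $\Omega(\tau,B_2)$. Each resulting $\phi$ commutes with $K_2$, so it carries $\tau$ to a triple $\tau'$ and has range $\Omega(\tau',B_2)$.

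For $e\in S$, we have $eK_1e^{-1}\subset K_2$. Hence $\psi:=e^{-1}\phi e$ is $K_1$-equivariant on $\Omega(\tau,B_1)$. The set $\psi(\tau)$ is a triple contained in $SB_2\tau'$, so it equals $\tau'$. Thus $\psi$ and $\phi$ both map $\Omega(\tau,B_1)$ onto $\Omega(\tau',B_1)$. The permutation $\phi^{-1}\psi$ centralizes $\Alt(\Omega(\tau,B_1))$ and is therefore trivial.
\end{proof}

\subsection{Generating the commutator subgroup}

\begin{proof}[Proof of Theorem~\ref{jordan}]
Let $H$ be primitive with sparse three-cycles, with constant $R\geq2$. For a $5$-separated clopen set $Z$, let $A(Z)$ be the copy of $\Alt(5)$ acting in the same way on all intervals $[z,z+4]$, $z\in Z$. Let $\cZ$ be the family of such sets with $A(Z)\subset H$.

If $Z_1,Z_2\in\cZ$ and $Z_1\cup Z_2$ is $5$-separated, then $[A(Z_1),A(Z_2)]=A(Z_1\cap Z_2)$, and hence $Z_1\cup Z_2\in\cZ$. Every $\gamma_Z$ is a product of elements $\gamma_U$ with $U$ $5$-separated. By Theorem~\ref{matui}, it suffices to show that a given $5$-separated clopen set $U$ belongs to $\cZ$.

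Choose a clopen partition $\cP$ refining $\{U,X\setminus U\}$ such that $T$ agrees with an element of $H$ on each atom. The sets $\Fix(h)$, $h\in H$, separate points and so generate the algebra of clopen sets. We can thus choose a finite symmetric set $S\subset H$ containing $1$ and the elements just mentioned, such that two points fixed by the same elements of $S$ lie in the same atom of $\cP$.

For each three-point subset $\tau$ of an orbit, the hypergraph $\{h\tau\mid h\in H\}$ is connected and covers the orbit. By compactness, there are finite sets $B_1\ni1$ and $B_2\supset SB_1$ in $H$ such that
\[
\Omega(\tau,B_1)\supset[\min\tau-5,\max\tau+5],\qquad
\Omega(\tau,B_2)\supset SB_1\tau
\]
for all $\tau$ of diameter at most $R$. Choose $L\geq5$ so that, for two such sets whose minima are at distance at least $L$, the sets $SB_2\tau$ have disjoint convex hulls.

We claim the following. \emph{If $\sigma\in H$ has order three, its triples have diameter at most $R$, and the set $Z$ of their minima is $L$-separated, then $Z$, $TZ$, $T^{-1}Z$ and $Z\cap U$ belong to $\cZ$.}

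Apply Lemma~\ref{linking} to a triple $\tau$. By \eqref{eq:linking}, a point $x\in\Omega(\tau,B_1)$ and its image $\phi(x)$ are fixed by the same elements of $S$, so they lie in the same atom. On this atom $T$ agrees with some $e\in S$, whence $\phi(x+1)=\phi(x)+1$. Thus every $\phi$ is a translation on $[\min\tau-5,\max\tau+5]$, and it sends $\min\tau$ to $\min\tau'$.

Let $Z_\tau$ be the clopen set of points of $Z$ moved by $A_\tau$. We have shown that $Z_\tau$ lies in one atom of $\cP$, and that $A(T^iZ_\tau)\subset A_\tau$ for $\lvert i\rvert\leq1$. Finitely many sets $Z_\tau$ cover $Z$, and taking unions proves the claim.

By hypothesis, an element $\sigma$ as in the claim exists. Applying the claim successively to the elements $\gamma_{T^nZ}$, we obtain $T^nZ\in\cZ$ and $T^nZ\cap U\in\cZ$ for all $n\in\Z$. Finitely many sets $T^nZ$ cover $X$, so $U\in\cZ$.
\end{proof}

\section{Constructing sparse three-cycles}\label{sec:threecycles}

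\subsection{Subgroups containing $T$}

\begin{proposition}\label{containsT}
Let $H\subset\sF$ be an orbit-primitive subgroup containing $T$. Suppose that some $h\in H$ commutes with no $T^k$, $k\neq0$. Then $H$ has sparse three-cycles.
\end{proposition}

\begin{proof}
Fix $x_0\in X$. Let $\Lambda$ be the group of permutations of its orbit that are pointwise limits of sequences $b_j\in H$ with $\sup_j\lVert b_j\rVert<\infty$. This group acts primitively.

For $k\neq0$, the element $h^{-1}T^{-k}hT^k$ is nontrivial and has norm at most $2\lVert h\rVert$. Its support is unbounded in both directions in every orbit. When $T^kx_0$ is close to $x_0$, it fixes a long interval around $x_0$. Conjugate by a power of $T$ to bring the first moved point on the right of this interval to $x_0$, and pass to a limit. We obtain $c_+\in\Lambda$ which moves $x_0$ and fixes all points to its left. In the same way, we obtain $c_-\in\Lambda$ which moves $x_0$ and fixes all points to its right. By (P1), $\Lambda$ contains $(x_0,x_0+1,x_0+2)$. Let $R$ bound the norms of a sequence converging to it.

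For fixed $\ell$, consider the set of $x\in X$ for which some $b\in H$ with $\lVert b\rVert\leq R$ agrees with $(x,x+1,x+2)$ on $[x-\ell,x+\ell]$. It is nonempty, open and $T$-invariant, so it equals $X$. Put $W_y:=[y-R-3,y+R+3]$. Taking products, we find $R'\geq R$ such that every $\rho\in\Alt(W_y)$ agrees with an element of $H$ of norm at most $R'$ on any prescribed finite subset of the orbit of $y$.

Let $L\geq10R'$, fix $x\in X$, and choose $a\in H$ with $\lVert a\rVert\leq R$ which agrees with $(x,x+1,x+2)$ on $[x-3L,x+3L]$. Let $V$ be a $4L$-separated clopen neighborhood of $x-2L$, so small that $a$ fixes all points within distance $L$ of $V$. For $y\in\supp(a)$ and $\rho\in\Alt(W_y)$, choose $b\in H$ with $\lVert b\rVert\leq R'$ which agrees with $\rho$ on the whole $V$-interval $J_y$ containing $y$. By compactness, finitely many elements $b$ suffice. Let $K$ be generated by $a$ and the corresponding conjugates $bab^{-1}$. These generators have norm at most $3R'$ and fix all points within distance $L-R'$ of $V$. Hence $K$ preserves every $V$-interval.

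The group induced by $K$ on $J_y$ contains $[\rho,a]$ for all $\rho\in\Alt(W_y)$. These commutators generate a group normalized by $\Alt(W_y)$. If $\rho$ is a three-cycle of $[y-2,y+2]$ moving $y$ and fixing $ay$, then $[\rho,a]$ is a nontrivial element of $\Alt(W_y)$. By simplicity of $\Alt(W_y)$, the set $W_y$ lies in a cell of $K$. Thus Lemma~\ref{isolation} applies to $a$ and the cell $\Omega$ containing $x$, and gives a group $A$.

The points of $[x-2L,x+2L]$ moved by $K$ are within distance $R'+2$ of $x$. Hence the $K$-orbit of $x$, and with it $\Omega$, lies in $[x-L,x+L]$. So $a$ acts on $\Omega$ as a three-cycle. Let $\sigma\in A$ agree with $a$ on $\Omega$. By Lemma~\ref{isolation} (2), it agrees with $a$ on every nontrivial $A$-orbit. Its triples therefore have diameter at most $R$. They lie in $\supp(a)$ and in distinct $V$-intervals, so they are at distance at least $L$ from one another.
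\end{proof}

\begin{corollary}\label{cor:containsT}
If $(X,T)$ is not an odometer, then every primitive subgroup $H\subset\sF$ containing $T$ contains $\sD$.
\end{corollary}

\begin{proof}
If each $h\in H$ commuted with a nonzero power of $T$, the sets $\Fix(h)$ would be periodic under $T$. As they generate the algebra of clopen sets, $(X,T)$ would be an odometer. Proposition~\ref{containsT} and Theorem~\ref{jordan} therefore apply.
\end{proof}

\subsection{Liouville subshifts}

\begin{theorem}\label{liouville}
Let $(X,T)$ be a Liouville subshift. Every primitive subgroup $H\subset\sF$ containing an element of index one contains $\sD$.
\end{theorem}

Let $g\in H$ have index one. If $s_g$ is constant, the theorem follows from Lemma~\ref{conjugatetoT} and Corollary~\ref{cor:containsT}, since an infinite subshift is not an odometer. For the rest of this subsection, we assume that $s:=s_g$ is not constant. We replace $g$ by a power, so that $s$ is the sign of $n_g$.

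We choose constants $\rho$ and $R_0\geq\lVert g\rVert$, and a finite symmetric set $S\subset H$ containing $1$ and $g$, as follows.
\begin{enumerate}
\item[(a)] For each $x$, there are $e_\pm\in S$ of norm at most $R_0$ such that $e_\pm y=y\pm1$ for every sequence $y\in X$ agreeing with $x$ on the coordinates $[-\rho,\rho]$.
\item[(b)] If $x,y\in X$ differ on $[-\rho,\rho]$, then $s(ex)\neq s(ey)$ for some $e\in S$.
\item[(c)] If $y=x+j$ with $0<\lvert j\rvert\leq2R_0+1$, then $x$ is joined to $x+1$ by a chain of pairs $e\{x,y\}$, $e\in S$.
\end{enumerate}
Transitivity on orbits gives (a), and this fixes $\rho$ and $R_0$. By Lemma~\ref{closedrelation}, the functions $s\circ h$, $h\in H$, separate points, so we can enlarge $S$ to obtain (b). Orbit-primitivity allows a further enlargement giving (c). In each case, finitely many elements suffice by compactness.

Write $\lvert h\rvert$ for the word length in $S$, and put $R:=\max_{e\in S}\lVert e\rVert$ and $\kappa:=\lVert g\rVert$. Take $d$ large, choose $u$ and $N$ as in \eqref{eq:liouville}, and put $L:=N^d$. Since $X$ has no periodic points, $N\to\infty$ as $d\to\infty$. Constants implied by the notation $O(\cdot)$ are independent of $d$ and $u$.

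Call $x\in X$ a \emph{defect} if its coordinates $0$ and $N$ differ. By \eqref{eq:liouville}, the defects in an orbit form clusters of diameter less than $2N$, at distance at least $L$ from one another. The first points of the clusters form a nonempty clopen set $Z$. The word read along an interval with at least $3N$ points and no defects is a subword of the periodic sequence $u^\infty$. For $z\in Z$, put $J_r(z):=[z-r,z+r]$.

The following lemma says that, near a defect, primitivity is witnessed by words of linear length.

\begin{lemma}\label{linear}
There is a constant $C$, independent of $d$ and $u$, such that the following hold for $z\in Z$, $N\leq r\leq L/10$ and distinct $x,y\in J_r(z)$.
\begin{enumerate}
\item There is $h$ with $\lvert h\rvert\leq Cr$ and $s(hx)\neq s(hy)$.
\item Any two points of $J_r(z)$ are joined by a chain of pairs $h\{x,y\}$ with $\lvert h\rvert\leq Cr$.
\end{enumerate}
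\end{lemma}

\begin{proof}
(1)\: We may assume $x<y$. If $x+i$ is the last defect of the cluster of $z$, then $\lvert i\rvert\leq3r$ and $y+i$ is not a defect. Hence the sequences $x$ and $y$ differ at the coordinate $i$ or $i+N$. Using (a), shift both towards this coordinate for as long as they agree on $[-\rho,\rho]$. After at most $4r$ steps, (b) applies.

(2)\: Take $h$ as in (1). Since $s(hx)\neq s(hy)$, the signed distance from $g^nhx$ to $g^nhy$ is strictly monotone in $n$, with steps at most $2R_0$. It is $O(r)$ at $n=0$. For some $n$ with $\lvert n\rvert=O(r)$, it therefore has absolute value at most $2R_0$. By (c), there is a point $t$ at distance $O(r)$ from $z$ which is joined to $t+1$ by a chain of pairs $h'\{x,y\}$ with $\lvert h'\rvert=O(r)$.

Suppose that a point $t$ is joined to $t+1$ using words of length at most $m$. Take $e_\pm$ as in (a) and put $t':=e_\pm t=t\pm1$. Then $t'$ is joined to $e_\pm(t+1)$ using words of length at most $m+1$, and these two points are at distance at most $2R_0+1$. By (c), $t'$ is joined to $t'+1$ using words of length at most $m+2$. We reach every point of $J_r(z)$ in $O(r)$ such steps.
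\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
By Theorem~\ref{jordan}, it suffices to find, for every large $d$, an element of order three in $H$ whose triples have diameter at most $2R$ and are at distance at least $L/2$ from one another. All radii below are $O(N^{3\kappa})$, and hence are less than $L/10$ when $d$ is large.

\emph{Step 1: a nontrivial element supported near the defects.}
Each $n_e$, $e\in S$, depends on boundedly many coordinates, and all subwords of $u^\infty$ of length $L$ occur in $X$. Evaluating $n_e$ along $u^\infty$ therefore defines a permutation $\bar e$ of $\Z$ commuting with translation by $N$. Its inverse is the permutation obtained from $e^{-1}$.

The identity $s\circ g=s$ shows that every nontrivial $\bar g$-orbit is monotone, with steps at most $\kappa$. Thus there are at most $\kappa$ such orbits, and $\bar g$ has at most $\kappa$ nontrivial cycles on $\Z/N$. So $\bar g^n$ is trivial modulo $N$ for some $1\leq n\leq N^\kappa$. The permutations of $\Z$ that commute with translation by $N$ and are trivial modulo $N$ form an abelian group normalized by every $\bar e$. Consequently, for every word $h$ in $S$, the word
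\[
a:=[g^n,h^{-1}g^nh]
\]
acts trivially on $\Z$.

Choose $x\in\supp(g)$ within distance $N$ of $Z$, which is possible for large $N$ by minimality. Lemma~\ref{linear} (1) gives $h$ with $\lvert h\rvert=O(N^\kappa)$ and $s(hx)\neq s(hg^nx)$. Then $g^n$ does not preserve the function $s\circ h=s_{h^{-1}g^nh}$, so $a\neq1$ in $H$. On the other hand, the word $a$ has length $O(N^\kappa)$, and it fixes every point that agrees with a shift of $u^\infty$ on all the coordinates it reads. Hence there is $r_0=O(N^\kappa)$, with $r_0\geq N$, such that $\lVert a\rVert\leq r_0$ and
\[
\supp(a)\subset\bigcup_{z\in Z}J_{r_0}(z).
\]

Put $\delta:=2r_0+1$ and $K_m:=\langle bab^{-1}\mid\lvert b\rvert\leq m\rangle$. For the values of $m$ used below, $K_m$ preserves each $J_{r_0+Rm}(z)$ and fixes all other points. In particular, it preserves the $V$-intervals for $V:=T^{-\lfloor L/2\rfloor}Z$. Each of its generators moves at most $\delta$ points of each $V$-interval. In the next two steps, we fix $z\in Z$ such that $\Sigma:=\supp(a)\cap J_{r_0}(z)$ is nonempty.

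\emph{Step 2: point stabilizers have large orbits.}
Put $r_1:=10\delta^3$ and $m_1:=Cr_1$. Lemma~\ref{linear} (2), applied to a pair $\{x,ax\}\subset\Sigma$, shows that $J_{r_1}(z)$ lies in one $K_{m_1}$-orbit $\Omega$. Choose a coarsest invariant partition of $\Omega$ with at least two blocks. Some generator moves a block, so the blocks have at most $\delta/2$ points, and their number $k$ is at least $40\delta^2$.

By (P2), the group induced on the blocks contains $\Alt(k)$. The stabilizer of a point has index at most $\delta/2$ in the stabilizer of its block, while $\Alt(k-1)$ has no proper subgroup of index less than $k-1$. Hence the stabilizer of a point is transitive on the other $k-1$ blocks.

Let $x,y\in\Sigma$ be distinct. The pairs $h\{x,y\}$ with $\lvert h\rvert\leq Cr_0$ lie in $J_{r_1}(z)$ when $N$ is large. They connect the $\delta$ points of $J_{r_0}(z)$, so one of them meets two blocks. For this $h$, the orbit of $hy$ under $(K_{m_1})_{hx}$ has more than $\delta^2$ points. Conjugating by $h$, we see that
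\[
\#\bigl((K_{m_2})_x\,y\bigr)>\delta^2,\qquad m_2:=m_1+Cr_0.
\]

\emph{Step 3: a cell containing $\Sigma$.}
We use the counting argument from Neumann's separation theorem \cite[Section 3.3]{DM96}. Fix $x\in\Sigma$. A uniformly random element of the finite group $(K_{m_2})_x$ sends a given $y\in\Sigma\setminus\{x\}$ into $\Sigma$ with probability less than $1/\delta$. Hence some $c\in K_{m_2}$ satisfies $c\Sigma\cap\Sigma=\{x\}$. By (P1), $[a,cac^{-1}]$ acts on the $V$-interval of $z$ as a three-cycle. Its support there lies in $J_{r_2}(z)$, where $r_2:=r_0+Rm_2$.

Conjugate this element by all words of length at most $Cr_2$. By Lemma~\ref{linear} (2) and (P1), the interval $J_{r_2}(z)\supset\Sigma$ lies in a cell of $K_{m_3}$, where $m_3:=m_2+Cr_2$.

\emph{Step 4: short triples.}
The number $m_3$ does not depend on $z$, so Lemma~\ref{isolation} applies to $K_{m_3}$ and $a$. It yields $\sigma\in H$ of order three with at most one triple in each $V$-interval. Each triple $\tau$ lies in some $J_{r_3}(z)$, where $r_3:=r_0+Rm_3$.

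Let $B_1$ be the ball of radius $Cr_3$ in $\langle S\rangle$. By Lemma~\ref{linear} (2), $\Omega(\tau,B_1)\supset J_{r_3}(z)$. A second application gives a ball $B_2\supset SB_1$ of radius $O(r_3)$ with $\Omega(\tau,B_2)\supset SB_1\tau$ for every triple. Thus Lemma~\ref{linking} applies. Fix one triple $\tau\subset J_{r_3}(z)$, and let $\sigma'\in A_\tau$ act on $\Omega(\tau,B_2)$ as $(z,z+1,z+2)$. The triples of $\sigma'$ are the sets $\{\phi(z),\phi(z+1),\phi(z+2)\}$. By (a) and \eqref{eq:linking}, they have diameter at most $2R$. They lie within distance $L/10$ of distinct points of $Z$, so $\sigma'$ is the required element.
\end{proof}

\section{Maximal subgroups}\label{sec:maximal}

\subsection{Maximality criteria}

Suppose that $T\in H$. An $H$-invariant equivalence relation on an orbit, other than the two trivial ones, is congruence modulo some $q\geq2$. By continuity, this congruence is $H$-invariant exactly when
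\begin{equation}\label{eq:congruence}
n_h\circ T^q\equiv n_h\pmod q\quad\text{on }X\text{ for all }h\in H.
\end{equation}
Moreover, $n_h(x)=j$ if and only if $T^{-j}h\in H_x$. Hence
\begin{equation}\label{eq:cocycles}
H_x=H_y\iff n_h(x)=n_h(y)\text{ for all }h\in H.
\end{equation}

\begin{proposition}\label{Mp}
If $p$ is prime and $T^p$ is minimal, then $\sM_p$ is a maximal subgroup of $\sF$. It is not normal, it acts minimally, and it preserves no nontrivial partition of $X$ into closed sets.
\end{proposition}

\begin{proof}
The group $\sM_p$ contains $T$ and the involutions exchanging $U$ and $T^{jp}U$, for $j\neq0$ and small clopen sets $U$. By Theorem~\ref{matui}, $\sM_p\sD=\sF$. It does not contain $\gamma_Z$ when $Z$ is nonempty and $4$-separated, so $\sD\not\subset\sM_p$.

If $y\notin\{x,x+jp\}$, one of these involutions fixes $y$ and sends $x$ to $x+jp$. Thus distinct points have distinct stabilizers in $\sM_p$. Moreover, a piece of an invariant closed partition containing two points $x,y$ contains the $T^p$-orbit of $x$, and so equals $X$.

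Let $H\supsetneq\sM_p$ be a subgroup of $\sF$, and suppose that it preserves congruence modulo $q\geq2$ on the orbit of $x$. Some element fixes $x+2pq$ and sends $x$ to $x+p$, so $q=p$. By \eqref{eq:congruence} and minimality of $T^p$, we get $H\subset\sM_p$, a contradiction. Hence $H$ is primitive. It has sparse three-cycles, namely the products of the cycles $(z,z+p,z+2p)$ over well separated clopen sets. By Theorem~\ref{jordan}, $H\supset\sM_p\sD=\sF$. Finally, a normal maximal subgroup contains $\sD$, so $\sM_p$ is not normal.
\end{proof}

\begin{proposition}\label{Fpi}
Let $\pi:X\to Y$ be a noninjective factor map onto a Cantor minimal system. Then $\sF_\pi$ is maximal in $\sF$ if and only if $\pi$ is prime and $K^0(Y)\otimes\Z/2\to K^0(X)\otimes\Z/2$ is surjective.
\end{proposition}

\begin{proof}
Some $\gamma_Z$ moves one point of a fiber of $\pi$ and fixes another, so $\sD\not\subset\sF_\pi$. By Theorem~\ref{matui} for $X$ and $Y$, the surjectivity condition is equivalent to $\sF_\pi\sD=\sF$. It is therefore necessary. Primeness is also necessary, since a strictly intermediate factor gives a strictly intermediate group.

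Conversely, assume both conditions and let $H\supsetneq\sF_\pi$. The functions $n_h$, $h\in H$, generate an intermediate Cantor factor strictly larger than $Y$. This factor is $X$, so distinct points have distinct stabilizers by \eqref{eq:cocycles}. The elements $\gamma_{\pi^{-1}(Z)}$, for well separated clopen sets $Z\subset Y$, show that $H$ has sparse three-cycles and preserves no congruence modulo $q\geq2$. By Theorem~\ref{jordan}, $H\supset\sF_\pi\sD=\sF$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{intro:classification} and \ref{intro:general}]
By \cite[Theorems 1.1--1.5 and 1.7]{GV26}, the groups of types (I) and (II) are maximal, and every maximal subgroup that does not act minimally is of type (I). The groups of types (III) and (IV) are maximal by Propositions~\ref{Fpi} and \ref{Mp}, and type (V) is clear.

Let $M$ be a maximal subgroup that is not standard. It acts minimally. It does not contain $\sD$, since otherwise it would be of type (V). Hence $M\sD=\sF$, and $M$ contains an element of index one.

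If $M$ were not orbit-primitive, Proposition~\ref{imprimitive} and maximality would make it of type (II) or (IV). If it were orbit-primitive but not primitive, Propositions~\ref{factor} and \ref{Fpi} would make it of type (III). Thus $M$ is primitive.

When $(X,T)$ is not an odometer, Corollary~\ref{cor:containsT} shows that $M$ contains no conjugate of $T$. When $(X,T)$ is a Liouville subshift, Theorem~\ref{liouville} gives $\sD\subset M$, so no such $M$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:shift}]
Since \eqref{eq:congruence} fails for every $q\geq2$, the factor $Y$ is infinite, and hence is a Cantor minimal system. Regard $H$ as a subgroup of its topological full group $\sF_\pi$. It is primitive there by \eqref{eq:congruence} and \eqref{eq:cocycles}, and Corollary~\ref{cor:containsT} applies.
\end{proof}

\begin{corollary}\label{cor:conjecture}
If $T^p$ is minimal for some prime $p$, then \cite[Conjecture 1.8]{GV26} fails for $(X,T)$. If $(X,T)$ is a Liouville subshift and $T^p$ is minimal for no prime $p$, then every maximal subgroup of $\sF$ is the stabilizer of a nontrivial closed set, the stabilizer of a nontrivial partition into closed sets, or a normal subgroup of prime index.
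\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{Mp}. The second follows from Theorem~\ref{intro:classification}, because $\sF_\pi$ is the stabilizer of the partition into the fibers of $\pi$ \cite[Section 1]{Ma26a}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $(X,T)$ be the Sturmian subshift of an irrational angle $\alpha$. Every nonzero power of $T$ is minimal, and $K^0(X)\cong\Z^2$. A nontrivial clopen set is a finite union of arcs with endpoints in $\Z\alpha\subset\mathbb R/\Z$. No nonzero rotation preserves its set of endpoints, since $\Z\alpha$ is torsion-free. Its translates therefore separate points over distinct points of the circle. They also separate the two points over any point of $\Z\alpha$. So $X$ has no proper Cantor factor.

For every $\alpha$, Theorem~\ref{intro:shift} now shows that $\langle T,h\rangle$ contains $\sD$ if and only if the differences of the values of $n_h$ have greatest common divisor one.

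Let $a_j$ be the partial quotients of $\alpha$, and let $w_j$ be its standard words, so that $w_{j+1}=w_j^{a_{j+1}}w_{j-1}$ for $j\geq1$. Every point of $X$ has the form \eqref{eq:liouville} with $u=w_j$, $v_i=w_{j-1}$ and $k_i\geq a_{j+1}$. Hence $X$ is Liouville when $\alpha$ is a Liouville number. For these angles, the maximal subgroups of $\sF$ are exactly the stabilizers of types (I) and (II), the conjugates of $\sM_p$ for each prime $p$, seven subgroups of index two, and $I^{-1}(p\Z)$ for each odd prime $p$.
\end{example}

\begin{example}
Put $u_0:=0$, $v_0:=1$, and define
\[
u_{j+1}:=u_j^{k_j-1}v_j,\qquad v_{j+1}:=u_j^{k_j},\qquad
k_j:=(j+3)!\,\lvert u_j\rvert^j.
\]
The sequences all of whose subwords occur in some $u_j$ form a minimal Toeplitz subshift. The words $u_j$ and $v_j$ differ only in their last letter. For $N=\lvert u_j\rvert$, the defects in an orbit therefore lie in a single residue class modulo $N$, and $X$ factors onto $\Z/N$. Thus $X$ is infinite, and $T^p$ is minimal for no prime $p$. The choice of $k_j$ makes $X$ Liouville. By Corollary~\ref{cor:conjecture}, the list of Grigorchuk and Vorobets is complete for this system.
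\end{example}

\end{document}
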